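\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Heisenberg's inequality and unique continuation]{The Paley-Wiener Theorem for Schr\"odinger Evolutions via Heisenberg's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kenig, Ponce and Vega showed that a non-zero solution of a Schr\"odinger equation, with a bounded time dependent potential vanishing at infinity, cannot decay exponentially at one time and be supported in a half-space at another. We give a short, self-contained proof, in which Heisenberg's inequality takes the place of the Carleman estimate. The decay of the solution and of the potential is needed on one side only.
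\end{abstract}
\maketitle

\section{Introduction}

This note concerns two-time uniqueness for the equation
\begin{equation}\label{eq}
\partial_tu=i(\Delta u+V(x,t)u),\qquad (x,t)\in\R^n\times[0,1],
\end{equation}
where $V$ is bounded and complex valued. One asks how well localized a non-zero solution can be at both $t=0$ and $t=1$. Since no regularity of $V$ is assumed, an answer also applies to the difference of two solutions of
\begin{equation}\label{nls}
\partial_tu=i(\Delta u+F(u,\overline u)).
\end{equation}

Let $\widehat f(\xi)=(2\pi)^{-n/2}\int e^{-ix\cdot\xi}f(x)\,dx$. For $V=0$ the formula
\begin{equation}\label{free}
e^{it\Delta}u_0(x)=(2it)^{-n/2}\,e^{i|x|^2/4t}\,\big(e^{i|\cdot|^2/4t}u_0\big)^{\wedge}(x/2t)
\end{equation}
turns the question into one about a function and its Fourier transform. Thus the uncertainty principles of Hardy \cite{Ha} and Morgan \cite{Mo} are uniqueness theorems for free waves. Escauriaza, Kenig, Ponce and Vega proved versions of them for \eqref{eq} in \cite{EKPV08,EKPV10,EKPV11}; see also the survey \cite{EKPV12}. Uniqueness under support conditions at both times had been obtained earlier by Zhang \cite{Zh}, by Kenig, Ponce and Vega \cite{KPV03}, and by Ionescu and Kenig \cite{IK}.

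A third principle belongs to the theory of Paley and Wiener \cite{PW}. An exponentially decaying function has an analytic Fourier transform, which cannot vanish on a half-space unless it is zero. Its counterpart for \eqref{eq} is the main theorem of Kenig, Ponce and Vega in \cite{KPV14}. We shall prove it in the following form.

\begin{theorem}\label{T1}
Let $u\in C([0,1]:L^2(\R^n))$ be a strong solution of \eqref{eq}, where
\begin{equation}\label{hV}
\|V\|_{L^\infty(\R^n\times[0,1])}=M_0<\infty,\qquad
\lim_{\rho\to+\infty}\|V\|_{L^1([0,1]:L^\infty(\{x_1>\rho\}))}=0.
\end{equation}
Suppose that, for some $a_1>0$ and $a_2\in\R$,
\begin{equation}\label{hu}
e^{a_1x_1}u(\cdot,0)\in L^2(\R^n),\qquad \supp u(\cdot,1)\subset\{x_1\le a_2\}.
\end{equation}
Then $u\equiv0$.
\end{theorem}

\underline{Remarks:} (a) Theorem 1 of \cite{KPV14} has $\R^n\setminus B_\rho$ in place of $\{x_1>\rho\}$, and $e^{a_1|x_1|}$ in place of $e^{a_1x_1}$. It is therefore contained in the statement above.

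(b) The proof in \cite{KPV14} rests on three estimates: the bound of \cite{KPV03} for linear exponential weights, uniform in the weight; a weighted bound for $\partial_{x_1}u$, justified by parabolic regularization; and a Carleman inequality with a moving Gaussian weight. After cutting off and balancing several parameters, one finds that $u(\cdot,1)$ vanishes on a thin slab, and one iterates. The same scheme is followed in the recent extension to magnetic potentials by Song, Wang, Zheng and Zhou \cite{SWZZ}, and its Carleman part gives the lower bounds of Agirre and Vega \cite{AV}. We know of no other proof. The one below needs none of the three estimates, and no iteration.

(c) The mechanism is easiest to see for a free wave $v(x,s)$. Put $f=e^{bx_1}v(\cdot,s)$ and $L(s,b)=\log\|f\|_2$. Then $\partial_b^2L$ is twice the variance of the position $x_1$ in the state $f$, and $\partial_s^2L$ is $8b^2$ times the variance of the frequency $\xi_1$. Heisenberg's inequality becomes
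\[
\partial_s^2L\;\partial_b^2L\ge4b^2 .
\]
A separately convex function with this property cannot be $O(s)$ on arbitrarily long time intervals. But after a conformal transformation, \eqref{hu} forces exactly this bound. The transformed potential is $O(s^{-2})$, and its effect is only a bounded correction to $L$.

(d) The use of the conformal transformation with a large parameter, together with linear exponential weights, is taken from \cite{KPV14}. The origins of the lemmas are given in section 2. What we believe to be new is the argument in (c), and the short proof of Lemma \ref{L1}.
\vskip.07in

As in \cite{KPV14}, a statement about \eqref{nls} follows.

\begin{theorem}\label{T2}
Let $F\in C^1$ with $F(0)=\partial_uF(0)=\partial_{\bar u}F(0)=0$, and let $u_1,u_2\in C([0,T]:H^k(\R^n))$, $k>n/2$, be strong solutions of \eqref{nls}. If $z=u_1-u_2$ satisfies $\supp z(\cdot,0)\subset\{x_1\le a_2\}$ and $e^{\epsilon x_1}z(\cdot,t_0)\in L^2$ for some $a_2\in\R$, $\epsilon>0$ and $t_0\in(0,T]$, then $u_1\equiv u_2$.
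\end{theorem}

Indeed, $z$ solves the linear equation with $V=(F(u_1,\overline u_1)-F(u_2,\overline u_2))/z$, taken to be $0$ where $z=0$. By Sobolev embedding, $u_1$ and $u_2$ are bounded and tend to $0$ as $|x|\to\infty$, uniformly in $t$. The same is then true of $V$. Theorem \ref{T1}, applied to $\overline z(\sqrt{t_0}\,x,t_0(1-t))$, gives $z(\cdot,0)=0$, and Gronwall's lemma gives $z\equiv0$.
\vskip.07in

In section 2 we recall two elementary inequalities and prove three lemmas. They are combined in section 3 to give Theorem \ref{T1}.

\section{Preliminary Estimates}

We write $\|\cdot\|$ for the norm of $L^2(\R^n)$ and $v(s)$ for $v(\cdot,s)$. For bounded $W$, a strong solution of
\begin{equation}\label{eqv}
\partial_sv=i(\Delta v+W(x,s)v),\qquad (x,s)\in\R^n\times I,
\end{equation}
is a function $v\in C(I:L^2)$ which satisfies \eqref{eqv} in the sense of distributions or, equivalently, satisfies Duhamel's formula
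\begin{equation}\label{duh}
v(s)=e^{i(s-s')\Delta}v(s')+i\int_{s'}^se^{i(s-r)\Delta}(Wv)(r)\,dr,\qquad s,s'\in I.
\end{equation}

For $f\in L^2\setminus\{0\}$, the variance of the first coordinate with respect to the probability density $|f|^2/\|f\|^2$ is
\begin{equation}\label{var}
\sigma^2(f)=\frac1{2\|f\|^4}\iint(x_1-y_1)^2|f(x)|^2|f(y)|^2\,dx\,dy\in(0,\infty].
\end{equation}
Heisenberg's inequality (see \cite{FS}) states that
\begin{equation}\label{heis}
\sigma(f)\,\sigma(\widehat f\,)\ge1/2 .
\end{equation}
To check it, assume both variances finite, make both means zero by a translation and a modulation, and write $\|f\|^2=-2\re\int x_1\overline f\,\partial_{x_1}f\le2\|x_1f\|\,\|\xi_1\widehat f\,\|$.

Also, if $y_0<y_1<y_2<y_3$ and $\psi$ is convex on $[y_0,y_3]$, then comparing slopes gives
\begin{equation}\label{slopes}
\int_{y_1}^{y_2}\psi''\,dy\le\frac{\psi(y_3)-\psi(y_2)}{y_3-y_2}-\frac{\psi(y_1)-\psi(y_0)}{y_1-y_0}.
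\end{equation}

The first lemma ensures that the weighted norms we use are finite. It is a qualitative form of the estimate of \cite{KPV03}. From that work comes the idea of treating negative frequencies forward in time and positive ones backward (see also \cite{DMP}), and the potential is split as in \cite{KPV14}. Since no uniform bound is needed here, the frequencies can be separated by an entire function, and a Neumann series finishes the proof.

\begin{lemma}\label{L1}
Let $v$ be a strong solution of \eqref{eqv} on $I=[s_0,s_1]$, where $W$ is bounded and $\|W\|_{L^1(I:L^\infty(\{x_1>\rho\}))}\to0$ as $\rho\to+\infty$. If $a>0$ and $e^{ax_1}v(s_0),\,e^{ax_1}v(s_1)\in L^2$, then $e^{bx_1}v\in C(I:L^2)$ for every $b\in[0,a]$.
\end{lemma}

\begin{proof}
Let $X$ be the Banach space with norm $\|\varphi\|+\|e^{ax_1}\varphi\|$. As $e^{bx_1}\le1+e^{ax_1}$, it is enough to show that $v\in C(I:X)$. The entire function
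\[
\Phi(z)=\pi^{-1/2}\int_0^\infty e^{-(z-\eta)^2}d\eta
\]
satisfies $\Phi(z)+\Phi(-z)=1$. Moreover, for $y,b\in\R$ and $\theta\ge0$,
\begin{equation}\label{Phi}
|\Phi(y+ib)|\le\pi^{-1/2}e^{b^2}\int_\R e^{\theta\eta-(y-\eta)^2}d\eta=e^{b^2+\theta^2/4+\theta y}.
\end{equation}
For $0\le\pm r\le|I|$, let $U_\pm(r)$ be the Fourier multiplier with symbol
\[
m_\pm(\xi,r)=\Phi(\mp\xi_1)\,e^{-ir\,\xi\cdot\xi}.
\]
At the point $\xi+ibe_1$, with $\xi\in\R^n$, the second factor has modulus $e^{2rb\xi_1}$. So \eqref{Phi} with $\theta=2b|r|$ gives
\[
|m_\pm(\xi+ibe_1,r)|\le\kappa:=e^{a^2(1+|I|^2)},\qquad 0\le b\le a.
\]
If $\varphi\in C_0^\infty$, shifting the $\xi_1$-contour in the Fourier inversion formula shows that $e^{ax_1}U_\pm(r)\varphi$ is obtained from $e^{ax_1}\varphi$ by the multiplier $m_\pm(\xi+iae_1,r)$. By density this holds for all $\varphi\in X$. Hence, on both $Y=L^2$ and $Y=X$, the operators $U_\pm(r)$ have norm at most $\kappa$ and are strongly continuous in $r$. Therefore
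\[
\mathcal DG(s)=i\int_{s_0}^sU_+(s-r)G(r)\,dr-i\int_s^{s_1}U_-(s-r)G(r)\,dr
\]
maps $L^1(I:Y)$ to $C(I:Y)$ with norm at most $\kappa$.

Apply the multiplier $\Phi(-\xi_1)$ to \eqref{duh} with $s'=s_0$, apply $\Phi(\xi_1)$ to \eqref{duh} with $s'=s_1$, and add. The result is $v=v_*+\mathcal Tv$, where
\begin{align*}
v_*(s)&=U_+(s-s_0)v(s_0)+U_-(s-s_1)v(s_1)+\mathcal D(\chi_{\{x_1\le\rho\}}Wv)(s),\\
\mathcal T\varphi&=\mathcal D(\chi_{\{x_1>\rho\}}W\varphi).
\end{align*}
Here $v_*\in C(I:X)$, because $e^{ax_1}$ is bounded on $\{x_1\le\rho\}$. Fix $\rho$ so large that $\mathcal T$ has norm at most $1/2$ on both $C(I:L^2)$ and $C(I:X)$. The first bound gives $v=\sum_{j\ge0}\mathcal T^jv_*$, and the second shows that this series converges in $C(I:X)$.
\end{proof}

The second lemma is the classical conformal (Appell) invariance.

\begin{lemma}\label{L2}
Let $u$ be a strong solution of \eqref{eq} and let $S>0$. Put $s_0=S/(S+1)$ and $t(s)=1+1/S-1/s$, so that $t(s_0)=0$ and $t(S)=1$. Then
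\[
v(x,s)=s^{-n/2}e^{i|x|^2/4s}\,u(x/s,t(s))
\]
is a strong solution of \eqref{eqv} on $[s_0,S]$, with $W(x,s)=s^{-2}V(x/s,t(s))$.
\end{lemma}

\begin{proof}
Clearly $v\in C([s_0,S]:L^2)$. The factor $E=s^{-n/2}e^{i|x|^2/4s}$ satisfies $\partial_sE=i\Delta E$ and $\nabla E=\frac{ix}{2s}E$. Hence, in the sense of distributions,
\begin{align*}
(\partial_s-i\Delta)v&=E\,\big(\partial_s+\tfrac xs\cdot\nabla-i\Delta\big)\big[u(x/s,t(s))\big]\\
&=s^{-2}E\,(\partial_tu-i\Delta u)(x/s,t(s))=iWv.\qedhere
\end{align*}
\end{proof}

The last lemma is the logarithmic convexity argument of Agmon and Nirenberg \cite{AN}, which is also basic in \cite{EKPV08}. That argument produces a non-negative term which is usually discarded by the Cauchy-Schwarz inequality. Here this term is the variance of the frequency, and we keep it.

\begin{lemma}\label{L3}
Let $I=[s_0,S]$ with $1/2\le s_0\le1$ and $S>4$. Let $v$ be a strong solution of \eqref{eqv} with $|W(x,s)|\le M_0s^{-2}$. Suppose that $b\ge0$, that $f=e^{bx_1}v\in C(I:L^2)$, and that $L(s)=\log\|f(s)\|$ satisfies, for some $K>0$,
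\begin{equation}\label{hL}
L(s_0)\le Ks_0,\qquad L(S)\le KS,\qquad L(s)\ge-Ks\quad\text{for all }s\in I.
\end{equation}
Then there is a constant $C$, depending only on $K$ and $M_0$, such that
\begin{equation}\label{cL}
|L(s)|\le Cs\quad\text{for all }s\in I,\qquad\quad b^2\int_2^{S/2}\sigma^2(\widehat f(s))\,ds\le C.
\end{equation}
\end{lemma}

\begin{proof}
Let $g=\chi_{\{|\xi|\le N\}}\widehat f$. Since $\|f(s)\|$ is bounded below on $I$, Dini's theorem gives $\|f\|/2\le\|g\|\le\|f\|$ on $I$ for all large $N$. From $\partial_sf=i(\Delta-2b\partial_{x_1}+b^2+W)f$ we obtain
\[
\partial_sg=\big(\omega+i(b^2-|\xi|^2)\big)g+h,\qquad\|h\|\le w\|g\|,
\]
where $\omega=2b\xi_1$, $h=i\chi_{\{|\xi|\le N\}}\widehat{Wf}$ and $w(s)=2M_0s^{-2}$. The coefficients are bounded on $\{|\xi|\le N\}$, so $g:I\to L^2$ is Lipschitz, and the computations below hold for almost every $s$. Set
\[
p=\frac1{\|g\|^2}\int\omega|g|^2d\xi,\qquad
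\Sigma^2=\frac1{\|g\|^2}\int(\omega-p)^2|g|^2d\xi=4b^2\sigma^2(g).
\]
Using $\partial_s|g|^2=2\omega|g|^2+2\re(h\overline g)$ and $\int(\omega-p)|g|^2d\xi=0$, we find
\begin{equation}\label{first}
\big|(\log\|g\|)'-p\big|\le w
\end{equation}
and
\begin{equation}\label{second}
\begin{aligned}
p'=\frac1{\|g\|^2}\int(\omega-p)\,\partial_s|g|^2d\xi
&=2\Sigma^2+\frac2{\|g\|^2}\re\int(\omega-p)h\overline g\,d\xi\\
&\ge2\Sigma^2-2w\Sigma\ \ge\ \Sigma^2-w^2 .
\end{aligned}
\end{equation}
Define
\[
\Lambda(s)=\log\|g(s_0)\|+\int_{s_0}^s\Big(p(r)-\int_r^\infty w^2\Big)dr .
\]
Then $\Lambda'$ is Lipschitz and $\Lambda''\ge\Sigma^2$ by \eqref{second}, so $\Lambda$ is convex. By \eqref{first},
\[
|\Lambda-L|\le\log2+\int_{1/2}^\infty\big(w(r)+r\,w(r)^2\big)dr=\log2+4M_0+8M_0^2=:B.
\]
Let $K'=K+2B$. Since $s\ge1/2$, the function $\Lambda$ satisfies \eqref{hL} with $K'$ in place of $K$. By convexity, the upper bound extends from the endpoints to all of $I$. Thus $|\Lambda(s)|\le K's$, and so $|L(s)|\le(K+4B)s$.

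Finally, \eqref{slopes} at the points $1,\,2,\,S/2,\,S$ gives
\[
4b^2\int_2^{S/2}\sigma^2(g(s))\,ds\le\int_2^{S/2}\Lambda''\,ds\le6K'.
\]
The right-hand side does not depend on $N$. Let $N\to\infty$, using \eqref{var} and Fatou's lemma.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Suppose that $u\not\equiv0$. Given $S>4$, let $s_0$, $t(s)$, $v$ and $W$ be as in Lemma \ref{L2}. For $s\in I=[s_0,S]$ and $b\in[0,a_1]$, put
\[
f_{s,b}=e^{bx_1}v(s),\qquad L(s,b)=\log\|f_{s,b}\|=\log\|e^{bsx_1}u(t(s))\|.
\]
In three steps we shall bound $S$ from above, which is absurd.
\vskip.07in

\underline{Step 1}: Convexity in $s$ bounds the variance of the frequency.
\vskip.03in

By \eqref{duh} and Gronwall's lemma, $u(t)\ne0$ for every $t\in[0,1]$. By continuity and Dini's theorem, there are $c,R>0$ such that $\|u(t)\|_{L^2(\{x_1>-R\})}\ge c$ for all $t$. Together with \eqref{hu}, this gives
\begin{gather*}
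\|f_{s_0,b}\|\le\|(1+e^{a_1x_1})u(0)\|,\qquad
\|f_{S,b}\|\le e^{a_1|a_2|S}\|u(1)\|,\\
\|f_{s,b}\|\ge c\,e^{-a_1Rs}\quad\text{for all }s\in I.
\end{gather*}
Since $s\ge1/2$, it follows that $L(\cdot,b)$ satisfies \eqref{hL} with a constant $K$ independent of $S$ and $b$.

Next, $|W|\le M_0s^{-2}$. Since $dt=s^{-2}ds$, we also have, for fixed $S$,
\[
\|W\|_{L^1(I:L^\infty(\{x_1>\rho\}))}\le\|V\|_{L^1([0,1]:L^\infty(\{x_1>\rho/S\}))}\to0\qquad\text{as }\rho\to+\infty.
\]
By Lemma \ref{L1}, $e^{bx_1}v\in C(I:L^2)$ for $0\le b\le a_1$. So Lemma \ref{L3} applies, with a constant $C$ independent of $S$ and $b$. It yields
\begin{equation}\label{linear}
|L(s,b)|\le Cs\qquad\text{on }I\times[0,a_1]
\end{equation}
and, after integration over $b\in J=[a_1/3,\,2a_1/3]$,
\begin{equation}\label{freq}
\int_J\int_2^{S/2}\sigma^2(\widehat f_{s,b})\,ds\,db\le\frac{3C}{a_1}.
\end{equation}
\vskip.07in

\underline{Step 2}: Convexity in $b$ bounds the variance of the position.
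\vskip.03in

For fixed $s$, the function $L(s,b)=\frac12\log\int e^{2bx_1}|v(x,s)|^2dx$ is continuous for $b\in[0,a_1]$ and smooth for $b\in(0,a_1)$. Differentiating under the integral sign,
\[
\partial_b^2L(s,b)=2\sigma^2(f_{s,b}).
\]
By \eqref{slopes} at the points $0,\,a_1/3,\,2a_1/3,\,a_1$ and by \eqref{linear}, we get $\int_J\sigma^2(f_{s,b})\,db\le6Cs/a_1$. Hence
\begin{equation}\label{pos}
\int_J\int_2^{S/2}\frac{\sigma^2(f_{s,b})}{s^2}\,ds\,db\le\frac{6C}{a_1}\log\frac S4 .
\end{equation}
\vskip.07in

\underline{Step 3}: Heisenberg's inequality.
\vskip.03in

From \eqref{heis}, the Cauchy-Schwarz inequality, \eqref{pos} and \eqref{freq},
\begin{align*}
\frac{a_1}6\log\frac S4=\int_J\int_2^{S/2}\frac{ds\,db}{2s}
&\le\int_J\int_2^{S/2}\frac{\sigma(f_{s,b})}s\,\sigma(\widehat f_{s,b})\,ds\,db\\
&\le\frac{\sqrt{18}\,C}{a_1}\Big(\log\frac S4\Big)^{1/2}.
\end{align*}
Since $C$ does not depend on $S$, this fails for large $S$. Therefore $u\equiv0$. \qed

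\end{document}
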